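# The complexity of Garside calculus: quasi-linear for braids, essentially quadratic in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy and Gebhardt compute Garside normal forms and solve the word problem in O(n²) steps on inputs of length n. We compute normal forms in every spherical Artin group in randomized time O(n log³ n). For braid groups the algorithm never errs. For arbitrary finite Garside families we obtain O(n²/log² n) deterministically on a word RAM. We then construct a Garside group in which the exponent 2 cannot be lowered unless the Strong Exponential Time Hypothesis fails. The construction also gives a biautomatic group with P-complete word problem.

## 1. Introduction

Throughout, the group or category is fixed and n is the length of the input.

### Previous results

Thurston [E+, Ch. 9] computed the greedy normal form of a braid in time O(n²). The same bound holds in spherical Artin groups [Ch] and for the dual structure on braid groups [BKL]. Dehornoy and Gebhardt proved it for Garside families in categories. They compute normal decompositions and symmetric normal decompositions, and solve the corresponding word problems, in O(n²) steps [DG, Props. 4.5, 4.13, 5.10, 5.24].

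For the *word problem* in braid groups, Bell and Schleimer [BS] recently obtained deterministic time O(n log³ n). In any linear group, standard fingerprinting gives a randomized quasi-linear equality test. Neither method produces Garside *normal forms*. These can be computed in linear time in small cases such as the 3-strand braid group (see [DGS]). To my knowledge, no subquadratic bound was known for braid groups in general.

On the side of lower bounds, Lohrey [Lo] constructed an automatic *monoid* with P-complete word problem and left the case of automatic *groups* open. I know of no later solution.

### New results

**Theorem A.** *Let G be a spherical Artin group with its classical Garside structure, or a braid group with its dual structure. Fix c > 0. A randomized multitape Turing machine computes left normal forms, symmetric normal forms, gcds and lcms in G in time O(n log³ n), with error probability at most n⁻ᶜ.*

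*For braid groups, with either structure, there is such an algorithm that is always correct and has expected time O(n log³ n) on every input.*

For braids, the full normal form is thus obtained within the time bound of [BS], now in expectation.

The next theorem uses the terminology of [DG]. There $\mathcal S^\sharp=\mathcal S\mathcal C^\times\cup\mathcal C^\times$, where $\mathcal C^\times$ is the family of invertible elements. A word RAM has words of Θ(log n) bits.

**Theorem B.** *Let $\mathcal S$ be a Garside family in a left-cancellative category $\mathcal C$, with $\mathcal S^\sharp$ finite. Normal decompositions can be computed, and the word problem of $\mathcal C$ solved, in deterministic time O(n²/log² n) on a word RAM.*

*Suppose also that $\mathcal C$ is Ore, $\mathcal S$ is strong, and $\mathcal S^\sharp$ has short left- and right-lcm selectors. Then the same bound holds for symmetric normal decompositions and for the word problem of the groupoid of fractions. In particular, it holds in every Garside group.*

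Theorem B uses a standard tabulation technique. The next theorem shows that, under standard hypotheses, its exponent is optimal. The Strong Exponential Time Hypothesis (SETH) says that there is no δ > 0 such that, for every fixed clause width, CNF satisfiability in k variables is decidable in time $O(2^{(1-\delta)k})$.

**Theorem C.** *There is an explicit group Γ with 16 generators and 60 relations that acts simply transitively on the vertices of a product of two trees. In particular, Γ is CAT(0) and biautomatic. The group G = Γ × ℤ² has a Garside structure with 308 simple elements. The word problems of Γ, of G and of the Garside monoid G⁺ each have the following properties.*

1. *The problem is P-complete under logspace reductions.*
2. *An $O(n^{2-\varepsilon})$ algorithm for it, with 0 < ε ≤ 1, would decide satisfiability of Boolean circuits with k inputs and size σ in time $2^{(1-\varepsilon/2)k}\sigma^{O(1)}$. This would refute SETH, or randomized SETH if the algorithm is randomized.*
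3. *A deterministic $n^2/(\log n)^{\omega(1)}$ algorithm for it would imply NEXP ⊄ P/poly.*

Hence, assuming randomized SETH, Theorem A does not extend to all Garside groups. I do not know whether Theorem A can be derandomized.

## 2. Garside groups

A *Garside group* is a group G with a generating submonoid G⁺ and an element Δ ∈ G⁺ satisfying the following conditions.

- The relation f ≼ g ⇔ f⁻¹g ∈ G⁺ is a lattice order on G. Its meet and join are written ∧ and ∨.
- The set S = {s : 1 ≼ s ≼ Δ} of *simple elements* is finite and generates the monoid G⁺.
- Δ normalizes G⁺.
- For each x ∈ G⁺, the factorizations of x into elements of G⁺∖{1} have bounded length.

We recall standard facts from [DG, D+]. The maps φ(s) = Δ⁻¹sΔ and ∂s = s⁻¹Δ permute S. Put inf(g) = max{k : Δᵏ ≼ g}, so that g ∈ G⁺ if and only if inf(g) ≥ 0.

The *greedy sequence* of x ∈ G⁺ is defined by

$$x_0=x,\qquad s_i=x_{i-1}\wedge\Delta,\qquad x_i=s_i^{-1}x_{i-1}. \tag{1}$$

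If x is a product of n simple elements, then $x_n=1$. A sequence of simple elements is the greedy sequence of its product if and only if $\partial s_i\wedge s_{i+1}=1$ for all i.

Let g be given by a word of length n over $S^{\pm1}$. Use $s^{-1}=(\partial s)\Delta^{-1}$ and $s\Delta^{-1}=\Delta^{-1}\varphi^{-1}(s)$. Since φ has finite order, one linear-time pass rewrites g as $\Delta^{-m}x$, where 0 ≤ m ≤ n and x is a product of n simple elements.

The greedy sequence $s_1,\dots,s_n$ of x gives both normal forms of g in linear time. The *left normal form* is $\Delta^{-m}s_1\cdots s_n$, after collecting the initial Δ's and deleting the final 1's. The *symmetric normal form* is

$$g=(\partial\varphi^{m-1}s_1)^{-1}\cdots(\partial\varphi s_{m-1})^{-1}(\partial s_m)^{-1}\,s_{m+1}\cdots s_n, \tag{2}$$

after deleting trivial letters. The product of the negative letters in (2) is 1 ∧ g.

## 3. Quasi-linear normal forms

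For a nonzero matrix M of Laurent polynomials, let ν(M) be the least exponent of t occurring in M. Say that a representation

$$\rho:G\to \mathrm{GL}_d(\mathbb Z[r^{\pm1},t^{\pm1}])$$

*detects the infimum* if there is an integer e ≥ 1 such that

$$\nu(\rho(g))=e\cdot\inf(g)\qquad\text{for all }g\in G. \tag{3}$$

### 3.1 The representations

The following lemma assembles known results. For the classical structure on braid groups it is due to Krammer [Kr].

**Lemma 1.** *Each Garside group in Theorem A has a representation that detects the infimum.*

*Proof.* For the dual structure on braid groups this is [IW, Theorem 1.1(2)], with e = 2 and with their variable q as our t.

For types A, D, E we use the generalized Lawrence–Krammer representation of Cohen–Wales [CW], found independently by Digne [Di]. Its rows and columns are indexed by the positive roots. Its dimension d is therefore the length of Δ in the Artin generators. We need two facts.

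- The matrices of the Artin generators have entries in $\mathbb Z[r^{\pm1}][t]$ and determinants of the form $\pm t\,r^j$ [CW, §3].
- Fix a real number $0<r_0<1$ and x ∈ G⁺. Consider the set of roots indexing the zero rows of ρ(x) at $(r,t)=(r_0,0)$. The largest inversion set contained in it is that of x ∧ Δ. This is the equivariance of the map called g in [CW, §§2, 4], applied to the empty set.

By the second fact, ρ(x) vanishes at $(r_0,0)$ if and only if Δ ≼ x. So ν(ρ(x)) = 0 whenever inf(x) = 0. Since $r_0$ is arbitrary, we also get ρ(Δ) = tD for a matrix D over $\mathbb Z[r^{\pm1}][t]$.

By the first fact, det D is a power of r up to sign. Thus D is invertible over that ring, and multiplication by $D^{\pm1}$ preserves ν. Writing g = Δᵏx with inf(x) = 0 gives (3) with e = 1.

For the other irreducible types, use Crisp's foldings

$$B_k\to A_{2k-1},\quad I_2(k)\to A_{k-1},\quad F_4\to E_6,\quad H_3\to D_6,\quad H_4\to E_8 .$$

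Each is a homomorphism ψ sending every Artin generator to a product of distinct commuting generators, and every generator of the target occurs. On positive monoids, ψ is injective and preserves lcms ([Cr]; see also [Ca, §3.1]). Hence ψ preserves and reflects divisibility. It also sends Δ, the lcm of the generators, to the Garside element of the target. So ψ preserves inf, and we compose it with the representation above.

For reducible types, take the direct sum. Both sides of (3) are then minima over the factors. ∎

### 3.2 The algorithm

**Proposition 2.** *Suppose that G has a representation that detects the infimum, and fix c > 0. The greedy sequence of a product x of n simple elements can be computed in O(n log³ n) bit operations, with error probability at most n⁻ᶜ.*

Cheon and Jun [CJ] recover a braid from its Lawrence–Krammer matrix in polynomial time by removing factors one at a time. That matrix is too large to write down within our time bound. We specialize it to a small finite field and show that the next k factors depend only on its lowest ek coefficients. The resulting recursion is modelled on half-gcd algorithms, particularly [SZ].

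*Proof.* We may assume that c is an integer and that n is large. After padding with trivial factors, we may assume that n is a power of 2. Let $s_i$ and $x_i$ be as in (1).

**Step 1: specialization.** Put $M=n^{c+3}$. Choose a prime p uniformly in (M, 2M], and then $a\in\mathbb F_p^\times$ uniformly. Rejection sampling with a polynomial-time primality test does this in time $(\log n)^{O(1)}$, with failure probability $O(n^{-c-1})$. Reducing modulo p and setting r = a gives a representation

$$\bar\rho:G\to\mathrm{GL}_d(\mathbb F_p[t^{\pm1}]),\qquad \nu(\bar\rho(g))\ge e\cdot\inf(g). \tag{4}$$

Consider the set

$$Y=\{s^{-1}x_i:\ 0\le i<n,\ s\in S,\ s\not\preccurlyeq x_i\}.$$

It has O(n) elements and depends only on the input. Call (p, a) *good* if $\nu(\bar\rho(y))<0$ for every y ∈ Y.

Fix y ∈ Y. Since inf(y) < 0, some entry of ρ(y) contains a negative power of t with a nonzero coefficient $f_y\in\mathbb Z[r^{\pm1}]$. The element y is a product of at most 2n letters of $S^{\pm1}$, and the sum of the absolute values of all coefficients of a matrix is submultiplicative. So there is a constant K such that $f_y$ has exponents in [−Kn, Kn] and coefficients of absolute value at most $2^{Kn}$.

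At most Kn primes divide all the coefficients of $f_y$. Modulo any other prime, $f_y$ has at most 2Kn nonzero roots. There are Ω(M/log M) primes in (M, 2M]. By a union bound over Y, the pair (p, a) fails to be good with probability

$$O(n^2\log M/M)=o(n^{-c}).$$

Assume from now on that it is good.

**Step 2: the recursion.** By (4), every $\bar\rho(x_i)$ has entries in $\mathbb F_p[t]$. Since inf(s⁻¹) ≥ −1, so do the matrices

$$R_s=t^e\bar\rho(s^{-1})\qquad(s\in S).$$

The degrees of the matrices $R_s$ and $\bar\rho(s)$ are bounded by a constant.

For k a power of 2 and a matrix X over $\mathbb F_p[t]$ of degree less than ek, define a procedure **Peel**(X, k). It prints k simple elements and returns a matrix.

*If k = 1:* let s be the join of all s′ ∈ S with $R_{s'}X\equiv0 \pmod{t^e}$. Print s and return $R_s$.

*If k = 2h:*

1. Set $P_1$ = Peel($X \bmod t^{eh}$, h).
2. Let X′ be the quotient of $(P_1X \bmod t^{2eh})$ by $t^{eh}$.
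3. Set $P_2$ = Peel(X′, h).
4. Return $P_2P_1$.

**Claim.** *If i + k ≤ n and $X=\bar\rho(x_i)\bmod t^{ek}$, then Peel(X, k) prints $s_{i+1},\dots,s_{i+k}$ and returns*

$$R_{s_{i+k}}\cdots R_{s_{i+1}}=t^{ek}\bar\rho(s_{i+1}\cdots s_{i+k})^{-1}.$$

Let k = 1. As $R_{s'}$ is a polynomial matrix,

$$R_{s'}X\equiv t^e\bar\rho(s'^{-1}x_i)\pmod{t^e}.$$

The right side vanishes modulo $t^e$ exactly when $\nu(\bar\rho(s'^{-1}x_i))\ge0$. By (4) and goodness, this happens exactly when $s'\preccurlyeq x_i$. The join of these s′ is $x_i\wedge\Delta=s_{i+1}$.

Let k = 2h. By induction the first call is correct, so

$$P_1\bar\rho(x_i)=t^{eh}\bar\rho(x_{i+h}).$$

Since $P_1$ is a polynomial matrix, $P_1X$ agrees with this modulo $t^{2eh}$. Hence $X'=\bar\rho(x_{i+h})\bmod t^{eh}$, and the second call is correct too. This proves the claim.

The algorithm computes $\bar\rho(x)$ by a balanced product tree and then calls Peel($\bar\rho(x)\bmod t^{en}$, n).

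**Step 3: running time.** Let k ≤ n. By Kronecker substitution, multiplying two polynomials of degree O(k) over $\mathbb F_p$ takes one multiplication of O(k log n)-bit integers and O(k) reductions of O(log n)-bit integers modulo p. Since N-bit integers can be multiplied in time O(N log N) [HvH], this costs O(k log² n).

All matrices in a call with parameter k have fixed dimension and degree O(k), whether or not (p, a) is good. The same holds at a node with k leaves in the product tree. Both computations therefore satisfy

$$T(k)\le 2T(k/2)+O(k\log^2n),\qquad T(1)=O(\log^2 n).$$

This gives T(n) = O(n log³ n). Each stack frame has O(k log n) bits, so the bound holds on a multitape Turing machine. ∎

### 3.3 Proof of Theorem A

Lemma 1, Proposition 2 and Section 2 give both normal forms. Gcds follow from (2), since f ∧ g = f(1 ∧ f⁻¹g).

The opposite group, with the same positive elements and the same Δ, is a Garside group with the same function inf. The transpose of ρ detects its infimum, so we can also compute its meet ∧′. Then f ∨ g = (f⁻¹ ∧′ g⁻¹)⁻¹ gives lcms.

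For braid groups we verify the output of Proposition 2. The conditions $\partial s_i\wedge s_{i+1}=1$ are checked in linear time. The equality $s_1\cdots s_n=x$ is checked deterministically in time O(n log³ n) by [BS, Theorem 1.1 and §1.2]. A sequence passing both checks is the greedy sequence. If a check fails, we repeat with new random choices. The expected number of rounds is O(1). ∎

## 4. Arbitrary finite Garside families

We use the "Four Russians" method, in the form applied to edit distance in [MP].

Fix a finite alphabet Σ with |Σ| ≥ 2 and a map F : Σ² → Σ². Consider a rectangular grid with sides at most n and a monotone staircase path from its lower left corner to its upper right corner. The edges of the staircase are labelled by Σ. In each cell below the staircase, F determines the bottom and right labels from the top and left labels.

**Lemma 3.** *The labels on the bottom and right sides of the grid can be computed in time O(n²/log² n) on a word RAM.*

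*Proof.* Let b = ⌊log n/(4 log|Σ|)⌋, with n large. A b × b block has $|\Sigma|^{2b}\le\sqrt n$ possible inputs. Tabulate its outputs in time $O(b^2\sqrt n)$, packing each side into a machine word.

Cut the grid into such blocks and process them row by row. Only O(n/b) blocks meet the staircase or are incomplete. Process these cell by cell, in time O(b²) each, including packing and unpacking. Every other block below the staircase takes one table lookup. The total time is $O(b^2\sqrt n+nb+n^2/b^2)$. ∎

*Proof of Theorem B.* Let W be a □-witness as in [DG, §4.1]. It assigns to each composable pair in $\mathcal S^\sharp$ a normal pair with the same product. The pair $(s,1_y)$ is normal, so we may choose $W(s,1_y)=(s,1_y)$.

Left multiplication of a normal path by an element of $\mathcal S^\sharp$ is one left-to-right sweep of the rule

$$(\text{new entry},\ \text{new carry})=W(\text{carry},\ \text{entry}),$$

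with the final carry appended [DG, Prop. 4.3].

Given a path $b_1|\cdots|b_n$ with target y, start with n copies of $1_y$ and multiply successively by $b_n,\dots,b_1$. Before the j-th sweep, all entries from position j onwards are $1_y$. The sweep deposits its carry at position j and then carries $1_y$, which we discard at the end. So the n sweeps form an n × n grid with a fixed local rule, and the last row is the required normal decomposition. Lemma 3 applies, after extending the rule arbitrarily to pairs that do not occur.

Two normal paths can be compared in linear time [DG, Prop. 4.13(i)]. This solves the word problem of $\mathcal C$.

Under the additional hypotheses, [DG, Algorithm 5.9 and Prop. 5.10] computes a symmetric normal decomposition by one right-reversing, one left-reversing and two positive normalizations. The selectors are short. Thus, treating empty paths as letters, each reversing is a grid as in Lemma 3, up to rotation [DG, §2.1], and does not increase length. Each of the four steps therefore takes time O(n²/log² n). Comparing the numerator with the denominator solves the word problem of the groupoid. ∎

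## 5. A Garside group with a hard word problem

### 5.1 The group Γ

Define alphabets

$$Q=\{\alpha_z,\beta_z: z\in\mathbb F_3\},\qquad A_0=\{[c,y]:c,y\in\mathbb F_3\},\qquad A=A_0\cup\{\#\}.$$

Let Γ be generated by Q ∪ A, subject to the following relations for all $c,y,z\in\mathbb F_3$ and q ∈ Q:

$$\begin{aligned}
\alpha_z\,[c,y]&=[c+z,\,y]\;\alpha_{z-c},\\
\beta_z\,[0,y]&=[0,y]\;\beta_z,\\
\beta_z\,[1,y]&=[1,y]\;\beta_{z+y},\\
\beta_z\,[2,y]&=[2,\,y+1-z^2]\;\beta_z,\\
q\,\#&=\#\,q .
\end{aligned} \tag{5}$$

There is one relation qa = a′q′ for each of the 60 pairs (q, a) ∈ Q × A.

**Lemma 4.** *The Cayley complex of Γ is a product $T_Q\times T_A$ of regular trees of degrees 12 and 20. The group acts factorwise, and simply transitively on vertices. The set A freely generates a free subgroup.*

*Proof.* We check that each of the pairs (q, a), (q, a′), (q′, a), (q′, a′) determines the relation. This is clear for relations involving #.

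In an α-relation, y is unchanged. Either of z, z − c together with either of c, c + z determines (z, c), because 2 is invertible in $\mathbb F_3$.

In a β-relation, c is unchanged. One of y, z is also unchanged, and the other is translated by a function of the unchanged data. So again each pair determines the relation.

By counting, each of the four pairs runs exactly once through Q × A. These pairs describe the four corners of the square qa = a′q′. The link of the vertex of the presentation complex is therefore the complete bipartite graph on $Q^{\pm1}$ and $A^{\pm1}$.

A square complex with horizontal and vertical edges and complete bipartite links has a product of trees as its universal cover [BM, Ws]; see [GM] for the formulation with automata. The Q-edges lie in one direction and the A-edges in the other, so Γ preserves the factors. The fibre $T_A$ through the base vertex is the Cayley graph of ⟨A⟩, which is therefore free on A. ∎

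By [NR], Γ is biautomatic.

### 5.2 Programming in Γ

A *tape* is a word $w=[c_0,y_0]\cdots[c_{m-1},y_{m-1}]$ over $A_0$. We call $c_i$ the *control* and $y_i$ the *value* of cell i. The tape is *clean* if all its controls are 0.

Let u be a positive word over Q. Applying (5) from left to right gives

$$u\,w=(u\cdot w)\,u'\quad\text{in }\Gamma, \tag{6}$$

where u·w is a tape of the same length and u′ is a word over Q. This defines a left action of the free monoid Q* on tapes, in which the last letter of u acts first.

The α's form an affine automaton of the kind known to generate lamplighter groups [BDR]. We use them to address individual cells.

**Lemma 5.** *Let m be a power of 3 and $\mathbf c\in\mathbb F_3^m$. There is a word $W_{\mathbf c}$ of length m in the α's that adds $\mathbf c$ to the control vector of every tape of length m and leaves the values unchanged. It is computable from $\mathbf c$ in logarithmic space.*

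*Proof.* The letter $\alpha_z$ fixes the values and replaces $c_i$ by $c_i+z-\sum_{j<i}c_j$. Encode the controls as $C=\sum c_iX^i\in\mathbb F_3[X]/(X^m)$. Then $\alpha_z$ acts by

$$C\longmapsto fC+\frac{z}{1-X},\qquad\text{where } f=1-\frac X{1-X}=\frac{1+X}{1-X}.$$

Since m is a power of 3, we have $(1\pm X)^m=1$ and so $f^m=1$. Hence $\alpha_{z_0}\cdots\alpha_{z_{m-1}}$ acts by

$$C\longmapsto C+\frac{Z(f)}{1-X},\qquad\text{where } Z(T)=\sum_j z_jT^j .$$

Take $Z_i(T)=(T-1)^i(T+1)^{m-1-i}$ for 0 ≤ i < m. We have f − 1 = 2X/(1 − X) and f + 1 = 2/(1 − X), and m − 1 is even. Therefore

$$\frac{Z_i(f)}{1-X}=\frac{2^{m-1}X^i}{(1-X)^m}=X^i .$$

So the coefficients of $Z=\sum_i\mathbf c_iZ_i$ define the required word. Explicitly,

$$z_j=\sum_{i,h}\mathbf c_i(-1)^{i-h}\binom ih\binom{m-1-i}{j-h}\pmod 3.$$

By Lucas's theorem, this sum can be evaluated in space O(log m). ∎

**Lemma 6.** *Let m be a power of 3, let k < m, and let I ⊆ {0, …, k − 1}. There is a word of length 2m + 1 over Q, computable in logarithmic space, whose only effect on a clean tape of length m is*

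$$y_k\longmapsto y_k+\begin{cases}1&\text{if }\sum_{i\in I}y_i=0\text{ in }\mathbb F_3,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Let $\mathbf c$ equal 1 on I, 2 at k, and 0 elsewhere. Take $W_{-\mathbf c}\,\beta_0\,W_{\mathbf c}$. After $W_{\mathbf c}$ has set the controls, the β-letter reaches cell k with index $z=\sum_{i\in I}y_i$ and adds 1 − z² to $y_k$. It changes no other cell. Finally, $W_{-\mathbf c}$ resets the controls. ∎

We call this word the *gate* with target k and sources I. Applying it twice more undoes its effect on the tape. If |I| ≤ 2, the source values lie in {0, 1} and $y_k=0$, then it writes the NOR of the sources into cell k.

Every Boolean circuit can be converted, in logarithmic space and with linear overhead, into one made of NOR gates of fan-in at most 2. We count inputs in the size of a circuit.

**Proposition 7.** *Let C(a, b) be a Boolean circuit of size σ with two blocks of inputs. Let $a_1,\dots,a_N$ and $b_1,\dots,b_N$ be assignments to these blocks. In time $N(\sigma+\log N)^{O(1)}$ one can construct words u and v of length $O(N(\sigma+\log N)^2)$ such that*

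$$uv=vu\ \text{ in }\Gamma\iff C(a_i,b_j)=0\ \text{ for all }i,j.$$

*For N = 1 the construction takes logarithmic space.*

*Proof.* We first build a program that adds C(a, b) to a counter on one tape. We then make it run on N tapes at once.

**Layout.** Let L be least with $3^L>N$. Allocate cells from left to right as follows:

- the inputs b;
- the inputs a;
- the gates of C in topological order, with the output cell called $k_0$;
- for h = 0, …, L − 1, five cells $\bar k_h,\ d_h,\ e_h,\ \bar e_h,\ k_{h+1}$.

Pad with unused cells so that the length m is a power of 3. Then m = O(σ + log N).

The cell of a gate of C takes its sources from C. The remaining sources are:

| target | $\bar k_h$ | $d_h$ | $e_h$ | $\bar e_h$ | $k_{h+1}$ |
|---|---|---|---|---|---|
| sources | $k_h$ | $\bar k_h$ | $d_h$ | $e_h$ | $\bar k_h,\ \bar e_h$ |

All sources lie to the left of their targets. The cells $d_0,\dots,d_{L-1}$ hold a ternary counter, least significant digit first.

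**One round.** For an assignment a, let $U_a\in Q^*$ be the word that acts in two passes.

1. From left to right, apply the gate with no sources to each a-cell where a has a 1, and then apply all the gates just specified.
2. From right to left, undo all these gates except those with a target $d_h$.

The second pass is Bennett's uncomputation [Be]. The length of $U_a$ is at most 3m(2m + 1).

Apply $U_a$ to a clean tape holding an assignment b, any counter value, and zeros elsewhere. The first pass writes C(a, b) into $k_0$. For each h it then sets $\bar k_h=1-k_h$ and adds $k_h$ to $d_h$. It sets $k_{h+1}=1$ exactly when $k_h=1$ and the new value of $d_h$ is 0, that is, exactly when there is a carry. So the counter increases by C(a, b) modulo $3^L$.

When a gate is undone in the second pass, all cells to its left still have the values they had when it was applied. Its target therefore returns to 0. Thus the only net effect of $U_a$ is to add C(a, b) to the counter.

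Put $u=U_{a_1}\cdots U_{a_N}$, and let $w_j$ be the clean tape holding $b_j$ and zeros elsewhere. Since $N<3^L$,

$$u\cdot w_j=w_j\iff C(a_i,b_j)=0\text{ for all }i. \tag{7}$$

**All tapes at once.** Put

$$v=(w_1\,\#\,w_1^{-1})\cdots(w_N\,\#\,w_N^{-1}).$$

The word u′ in (6) commutes with #. Hence, for every tape w,

$$u\,(w\,\#\,w^{-1})\,u^{-1}=(u\cdot w)\,\#\,(u\cdot w)^{-1}.$$

It follows that

$$uvu^{-1}=\prod_{j=1}^N(u\cdot w_j)\,\#\,(u\cdot w_j)^{-1}.$$

By Lemma 4, both this element and v lie in the free group $F(A_0)*\langle\#\rangle$. In that group an element $h_0\#h_1\#\cdots\#h_N$ with $h_i\in F(A_0)$ determines all the $h_i$, because no # can cancel. It therefore determines the partial products $h_0\cdots h_{j-1}$.

These partial products are $w_j$ for v, and $u\cdot w_j$ for uvu⁻¹. So uv = vu if and only if $u\cdot w_j=w_j$ for all j. Now apply (7).

The length and time bounds follow from Lemma 6. For N = 1, the layout and the list of gates can be generated with a constant number of pointers into C, so logarithmic space suffices. ∎

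### 5.3 A Garside structure on Γ × ℤ²

The idea of obtaining a Garside group by adding central directions is due to Haettel and Huang [HH]. Our case has a short direct proof.

For a tree T with base vertex o and metric d, put

$$L(T)=\{(x,i)\in V(T)\times\mathbb Z:\ i\equiv d(o,x)\bmod 2\},$$

and order this set by (x, i) ≤ (y, j) ⇔ d(x, y) ≤ j − i.

**Lemma 8.** *L(T) is a lattice.*

*Proof.* Let (x, i) and (y, j) be incomparable, so that d(x, y) > |i − j|. The number k = (i + j + d(x, y))/2 is an integer. Let z be the vertex of the geodesic [x, y] with d(x, z) = k − i and d(z, y) = k − j. Then (z, k) lies in L(T) and is an upper bound.

Let (w, l) be any upper bound. Since T is a tree, z lies on [x, w] or on [y, w], say on the former. Then

$$d(z,w)=d(x,w)-(k-i)\le l-k .$$

So (z, k) is the join. The map (x, i) ↦ (x, −i) reverses the order, so meets exist too. ∎

Let $(o_Q,o_A)$ be the base vertex of $T_Q\times T_A$. For γ ∈ Γ, put $\ell_Q(\gamma)=d(o_Q,\gamma o_Q)$ and $\ell_A(\gamma)=d(o_A,\gamma o_A)$. By (5), the exponent sums of the Q-letters and of the A-letters define homomorphisms $\epsilon_Q,\epsilon_A:\Gamma\to\mathbb Z$. They agree with $\ell_Q$ and $\ell_A$ modulo 2. Define

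$$\begin{aligned}
G&=\{(\gamma,i,j)\in\Gamma\times\mathbb Z^2:\ i\equiv\epsilon_Q(\gamma),\ j\equiv\epsilon_A(\gamma)\bmod 2\},\\
G^+&=\{(\gamma,i,j)\in G:\ i\ge\ell_Q(\gamma),\ j\ge\ell_A(\gamma)\},\\
\Delta&=(1,2,2).
\end{aligned}$$

The map $(\gamma,i,j)\mapsto\bigl(\gamma,\tfrac{i-\epsilon_Q(\gamma)}2,\tfrac{j-\epsilon_A(\gamma)}2\bigr)$ is an isomorphism from G to Γ × ℤ².

**Lemma 9.** *(G, G⁺, Δ) is a Garside group with 308 simple elements.*

*Proof.* By the triangle inequality, G⁺ is a submonoid. By Lemma 4, the map

$$(\gamma,i,j)\mapsto\bigl((\gamma o_Q,i),(\gamma o_A,j)\bigr)$$

is an order isomorphism from (G, ≼) onto $L(T_Q)\times L(T_A)$. So ≼ is a lattice order.

The element Δ is central. For any g ∈ G we have Δᵏg ∈ G⁺ for large k, so G⁺ generates G. The homomorphism (γ, i, j) ↦ i + j is positive on G⁺∖{1}, which bounds the lengths of factorizations.

In L(T), the interval from (o, 0) to (o, 2) consists of its endpoints and the elements (x, 1) with x adjacent to o. So there are (12 + 2)(20 + 2) = 308 simple elements. They include

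$$(q^{\pm1},1,0)\quad(q\in Q),\qquad (a^{\pm1},0,1)\quad(a\in A). \tag{8}$$

Finally, let (γ, i, j) ∈ G⁺. There is a walk of length i from $o_Q$ to $\gamma o_Q$, and a walk of length j from $o_A$ to $\gamma o_A$. Following one and then the other in the Cayley graph writes γ with i letters of $Q^{\pm1}$ and j letters of $A^{\pm1}$. Hence the elements (8) generate the monoid G⁺. ∎

### 5.4 Proof of Theorem C

The structural statements follow from Lemmas 4 and 9.

In the words u and v of Proposition 7, replace each letter by the corresponding element of (8). This gives positive words of the same lengths. They commute in G⁺, or equivalently in G, exactly when u and v commute in Γ. So Proposition 7 applies to all three word problems.

**(1)** The word problems of G and G⁺ are in P by Theorem B. So is that of Γ, which embeds in G. Proposition 7 with N = 1 reduces to each of them the problem of deciding whether a circuit outputs 0 on a given input. That problem is P-complete.

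**(2)** Take a circuit with k inputs and size σ, where we may assume that k is even. Split the inputs into two halves and list all $N=2^{k/2}$ assignments to each half. In time $2^{k/2}\sigma^{O(1)}$, Proposition 7 produces an instance of length n with

$$2^{k/2}\le n= O(2^{k/2}\sigma^2).$$

Its two words are equal exactly when the circuit is unsatisfiable. An $O(n^{2-\varepsilon})$ algorithm therefore decides satisfiability in time $2^{(1-\varepsilon/2)k}\sigma^{O(1)}$. A CNF formula of fixed clause width, without repeated clauses, has size polynomial in k. So such an algorithm contradicts SETH.

**(3)** This type of consequence was introduced in [AHVW]. Suppose the running time is O(n²/λ(log₂ n)), where λ grows faster than every polynomial. After decreasing λ, we may assume that it is nondecreasing and that λ(x) ≤ 2ˣ. The reduction in (2) then decides satisfiability in time $2^k\sigma^{O(1)}/\lambda(k/2)$.

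Williams [Wi] proved that NEXP ⊄ P/poly if, for some superpolynomial function s and every constant c, satisfiability of circuits with k inputs and kᶜ gates is decidable deterministically in time $2^k\,\mathrm{poly}(k^c)/s(k)$. Apply this with s(k) = λ(k/2). ∎
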